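# Derived functors of Lie powers: a short proof of Mikhailov's theorem and of his conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailov decomposed the derived Lie powers of a shifted complex of abelian groups. He proved that the resulting isomorphism of homotopy groups is natural for free abelian groups, and conjectured that it is natural for all complexes. We prove the theorem and the conjecture together, for Lie and super-Lie powers. The proof uses only textbook algebra and assumes no earlier computation of derived Lie powers.

## 1. Statement

Let $\mathsf{DAb}$ be the derived category of non-negatively graded complexes of abelian groups. For a functor $F$ on free abelian groups, $LF(C)$ denotes $F(A_\bullet)$, where $A_\bullet$ is a degreewise free simplicial abelian group representing $C$.

For $e\in\mathbb Z/2$, let $T_e(A)$ be the tensor Hopf algebra in which $A$ is primitive of parity $e$. Let $\mathcal L_0(A)$ be the free Lie ring on $A$. Let $\mathcal L_1(A)$ be the free Lie superring with squares on $A$ placed in odd parity. Superscripts denote word length. For a prime $p$, put
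$$R^d_{e,p}(A)=\{\text{primitive elements of length } d \text{ in } T_e(A/p)\}.$$

For each $p$, introduce letters $\mu_r,\lambda_r$ $(r\ge1)$ of degrees $(p-1)r$ and $(p-1)r-1$. Write $|w|$ for the degree of a word $w$. Let $V_h$ consist of the empty word and the words whose indices $r_1,\dots,r_k$ satisfy
$$r_1\le h,\quad r_{t+1}\le pr_t,\qquad r_1\equiv h,\quad r_{t+1}\equiv pr_t\pmod 2,$$
with $r_{t+1}<pr_t$ when the $t$-th letter is a $\lambda$. Thus $V_h=\{\varnothing\}$ for $h\le 0$, and
$$V_h=V_{h-2}\sqcup\lambda_hV_{ph-2}\sqcup\mu_hV_{ph}\qquad(h\ge1).\tag{1}$$
For $q\ge1$ and $\epsilon\in\mathbb Z/2$, put
$$\overline V(q,\epsilon)=\begin{cases}V_{q-1},&q+\epsilon\text{ odd},\\ V_{q-2}\sqcup\lambda_qV_{pq-2},&q+\epsilon\text{ even}.\end{cases}$$
Let $W_{p,k}(q,\epsilon)$ be the set of $k$-letter words in $\overline V(q,\epsilon)$ that end in a $\lambda$.

**Theorem.** *For $m,n\ge1$ and $e\in\mathbb Z/2$, put*
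$$\mathcal E^m_e(C,n)=L\mathcal L^m_{e+n}(C)[nm]\ \oplus\bigoplus_{\substack{m=dp^k\\ p\text{ prime},\ k\ge1}}\ \bigoplus_{w\in W_{p,k}(nd,ed)}LR^d_{e+n,p}(C)[nd+|w|].$$
*There is an isomorphism*
$$\pi_*L\mathcal L^m_e(C[n])\cong\pi_*\mathcal E^m_e(C,n),$$
*natural in $C\in\mathsf{DAb}$. In particular, $L\mathcal L^m_e(C[n])$ and $\mathcal E^m_e(C,n)$ are abstractly isomorphic in $\mathsf{DAb}$.*

For example, let $A$ be free. Then $\pi_*L\mathcal L_0^4(A[2])$ consists of $\mathcal L^4_0(A)$ in degree 8, $R^2_{0,2}(A)$ in degrees 5 and 7 (the words $\lambda_2,\lambda_4$), and $A/2$ in degree 4 (the word $\lambda_2\lambda_2$).

### Previous results

The case $C=\mathbb Z$, $e=0$ goes back to Schlesinger [S], the six authors [6A], and Bousfield and Kan (see [M, §5]). Leibowitz [L] treated finite cyclic groups. The homotopy of free simplicial restricted Lie algebras over $\mathbb F_p$ is described in [6A, BC, W]. Breen and Mikhailov [BM] gave functorial integral descriptions in low degrees.

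The best general result is Mikhailov's [M]. His complexes $\mathcal E^m$ and $\widetilde{\mathcal E}^m$ are our $\mathcal E^m_0$ and $\mathcal E^m_1$, after a necessary correction of one bound in $\widetilde{\mathcal E}^m$ (see §8). For $e=0$ he proved the abstract isomorphism [M, Theorem 10.1] and naturality for free abelian groups [M, Theorem 13.1]. He also obtained natural splittings for prime $m$. The case $e=1$ is announced in his introduction. Naturality for all $C$ is his Main Conjecture [M, §9.2]. I know of no other proof of his theorem and no earlier proof of the conjecture.

His proof of the abstract isomorphism starts from the integral computation for $C=\mathbb Z$, Leibowitz's theorem and its super-analogue, and then matches cross-effects. His proof of naturality adds de Rham and Koszul complexes, the Curtis decomposition and connectivity estimates.

### What is new

The proof below uses none of those inputs. It treats all primes, both parities of $n$ and both values of $e$ at once, and it proves the Main Conjecture. It has two parts.

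* For free $A$, one application of the Poincaré–Birkhoff–Witt theorem to a loop Lie algebra gives a recursion whose solution is a basis of the homotopy groups (§§3–6).
* The resulting classes have representing cycles that depend naturally, though not additively, on their arguments. This alone implies the theorem for all $C$ (§7). No calculation with torsion groups is needed.

For $e=0$, the operations of §4 are those of [6A], and the statement of Proposition 4 is essentially classical. The twisting cochain in Lemma 1 is of the kind used in [Q]. Lemma 3 is an algebraic form of the product decompositions of [CMN], and a similar induction on length appears in [IRS]. Mikhailov suggests using composition operations at the end of [M, §13].

## 2. Conventions and textbook facts

We work over $\mathbb Z$ or $\mathbb F_p$. Modules are graded by length and parity, and generators have positive length. "Lie algebra" means Lie superalgebra with a squaring operation on odd elements. We write $\mathcal L$, $T$, $U$ for the free Lie, tensor and enveloping algebras. The functor $\mathrm{Sym}$ is the symmetric algebra on the even part tensored with the exterior algebra on the odd part. Infinite tensor products are direct limits of finite ones.

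Let $N$ denote normalized chains and $\partial$ the differential. A chain of degree $q$ and parity $\epsilon$ is called *even* or *odd* according to $q+\epsilon$. We multiply the shuffle product of $a$ and $b$ by $(-1)^{\mathrm{parity}(a)\deg b}$, so that the usual sign rule holds for this total parity.

Let $S^q_{\mathbb Z}$ be the Dold–Kan transform of $\mathbb Z[q]$. Let $D^q_{\mathbb Z}$ be that of $\mathbb Z\xrightarrow{1}\mathbb Z$ in degrees $q,q-1$, so that $D^q_{\mathbb Z}/S^{q-1}_{\mathbb Z}=S^q_{\mathbb Z}$. Their reductions mod $p$ are $S^q$ and $D^q$. Functors applied degreewise preserve simplicial homotopies. The mod $p$ Bockstein is $\beta$.

An ordered family of homogeneous elements of an algebra is a *PBW family* if its ordered monomials with no odd element repeated form a basis.

Besides the Eilenberg–Zilber and Künneth theorems, we use three facts.

**PBW** [N, Ch. 8]. If $\mathfrak g$ is free as a module, an ordered homogeneous basis of $\mathfrak g$ is a PBW family in $U\mathfrak g$. Hence $\operatorname{gr}U\mathfrak g=\mathrm{Sym}(\mathfrak g)$. Over a field, $\operatorname{gr}(U\mathfrak g/U\mathfrak g\cdot\mathfrak h)=\mathrm{Sym}(\mathfrak g/\mathfrak h)$ for every subalgebra $\mathfrak h$. If $X$ is a free module, so is $\mathcal L(X)$, and $U\mathcal L(X)=T(X)$.

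**Lazard elimination** (see [N, Ch. 8]). The kernel of $\mathcal L(X\oplus Y)\to\mathcal L(X)$ is free on $T(X)\otimes Y$, embedded by
$$x_1\cdots x_j\otimes y\mapsto[x_1,[\dots,[x_j,y]]].$$
Indeed, $\mathcal L(T(X)\otimes Y)\rtimes\mathcal L(X)$ has the universal property of $\mathcal L(X\oplus Y)$.

**Ext of a truncated polynomial algebra** [R, §§3.1–3.2]. The cobar algebra $\Omega H$ of a connected coalgebra $H$ is the tensor algebra on the desuspended elements $\langle x\rangle$, $x\in\overline H$. Its differential is $\partial\langle x\rangle=\sum(-1)^{|x'|}\langle x'\rangle\langle x''\rangle$, using the reduced coproduct and total parity.

For $y$ primitive over $\mathbb F_p$, let $C_y$ be the coalgebra spanned by $1,y$ if $y$ is odd, and by $1,y,\dots,y^{p-1}$ if $y$ is even. Then $H_*\Omega C_y$ has the PBW family $\langle y\rangle$ in the first case, and the PBW family
$$\langle y\rangle,\qquad \sigma(y)=\sum_{0<i<p}\frac1p\binom pi\langle y^i\rangle\langle y^{p-i}\rangle$$
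in the second. By the Künneth theorem for Ext, these families together form a PBW family in $H_*\Omega(\bigotimes_y C_y)$.

## 3. The loop Lie algebra

Fix $n\ge1$ and a free abelian group $A$ of length 1 and parity $e$. Put
$$Y=A\otimes S^{n-1}_{\mathbb Z},\qquad P=A\otimes D^n_{\mathbb Z},\qquad X=P/Y=A\otimes S^n_{\mathbb Z},$$
$$\mathfrak g=\mathcal L(X),\qquad \mathfrak k=\ker(\mathcal L(P)\to\mathfrak g).$$
Since $\mathcal L(P)$ is contractible, the connecting map $\partial:\pi_i\mathfrak g\to\pi_{i-1}\mathfrak k$ is an isomorphism, both integrally and mod $p$. By Eilenberg–Zilber,
$$H:=\pi_*U\mathfrak g=T(NX)=T_{e+n}(A).$$

**Lemma 1.** *The following hold over $\mathbb Z$ and mod $p$.*

*(a) There is a quasi-isomorphism of differential algebras $f:\Omega H\to NU\mathfrak k$, defined over $\mathbb Z$.*

*(b) The complex $N\mathfrak g^d$ vanishes above degree $nd$. The inclusion $\mathfrak g\subset U\mathfrak g$ identifies its $nd$-cycles with the primitives of length $d$ in $H$. For such a primitive $y$, the class $\partial y\in\pi_*\mathfrak k$ maps to $f_*\langle y\rangle$ in $\pi_*U\mathfrak k$.*

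*Proof.* (a) Let $\iota:H\to T(NP)$ be the inclusion of graded algebras given by the copy of $A$ in degree $n$. Let $\chi$ be its convolution inverse, and put $\tau=(\partial\iota)*\chi$. From $\partial\chi=-\chi*(\partial\iota)*\chi$ we get $\partial\tau=\tau*\tau$.

The definition gives $\tau(1)=0$, and $\tau(y)=\partial\iota(y)$ for primitive $y$. It also gives $\tau(ax)=(-1)^{e+n}[a,\tau(x)]$ for $a\in A$ and $x\in\overline H$. Therefore
$$\tau(a_1\cdots a_j)=\pm[a_1,[\dots,[a_{j-1},\partial a_j]]].\tag{2}$$
Compose $\iota$ and $\tau$ with the shuffle map $T(NP)\to NT(P)$. By (2), $\tau$ then lands in $N\mathfrak k$. So $f\langle x\rangle=\tau(x)$ defines a map of differential algebras.

Filter both algebras by the powers of their augmentation ideals. These filtrations are finite in each length. By elimination, $\operatorname{gr}U\mathfrak k=T(Q)$, where $Q$ is the module of indecomposables. The adjoint action on $Q$ factors through $\mathfrak g$ and gives a simplicial isomorphism $T(X)\otimes Y\cong Q$. By (2), $\operatorname{gr}f$ is, up to signs, the shuffle map
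$$T(T(NX)\otimes NY)\to NT(T(X)\otimes Y).$$
This is a quasi-isomorphism, hence so is $f$.

(b) The complexes $N(X^{\otimes d})$ and $N(P^{\otimes d})$ vanish above degree $nd$, because a product of $d$ simplices of dimension at most $n$ has dimension at most $nd$. So $N\mathfrak g^d$ vanishes there too, and its $nd$-cycles inject into $H$. Their images are primitive because $\mathfrak g$ is primitive in $U\mathfrak g$.

Conversely, let $y$ be primitive of length $d$. Then $\partial\iota(y)=\tau(y)$ is a cycle of $N\mathfrak k$, so it equals $\partial c$ for some $c\in N_{nd}\mathcal L^d(P)$. The differential is injective in the top degree of the acyclic complex $N(P^{\otimes d})$, so $c=\iota(y)$. Thus $c$ projects to a cycle of $N\mathfrak g$ representing $y$, and $\partial c=f\langle y\rangle$. ∎

Choose an ordered homogeneous basis $B$ of $\mathcal L_{e+n}(A)$. By PBW, the coalgebra $H$ is the tensor product of $\mathbb Z\oplus\mathbb Zb$ for odd $b\in B$ and $\mathbb Z[b]$ for even $b\in B$. Hence its module of primitives is $\mathcal L_{e+n}(A)$. Expanding exponents in base $p$ gives
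$$H/p=\bigotimes_{y\in B_p}C_y,\qquad B_p=B\cup\{b^{p^t}: b\in B\text{ even},\ t\ge1\}.$$
So $B_p$ is a basis of $\bigoplus_dR^d_{e+n,p}(A)$. By Lemma 1(b), we regard all these primitives as cycles of $\mathfrak g$ or of $\mathfrak g/p$.

For even $y=b^{p^t}$ we have $\Delta y\equiv y\otimes1+1\otimes y\pmod p$ in the commutative ring $\mathbb Z[b]^{\otimes2}$. The $p$-th powers of the two sides therefore agree mod $p^2$, which says that $\sigma(y)=\beta\langle y^p\rangle$. Lemma 1 and the Ext computation now show that the classes
$$\partial y\quad(y\in B_p),\qquad\partial\beta(y^p)\quad(y\in B_p\text{ even})\tag{3}$$
of $\pi_*(\mathfrak k/p)$ map to a PBW family in $\pi_*U(\mathfrak k/p)$.

## 4. Operations

Let $z$ be a homogeneous $q$-cycle in a simplicial Lie algebra $\mathfrak h$ over $\mathbb F_p$. Give the generator $x=x_q$ of $S^q$ the length and parity of $z$. There is a unique Lie map $\hat z:\mathcal L(S^q)\to\mathfrak h$ with $x\mapsto z$. Its homotopy class depends only on the class of $z$.

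Define the suspension by
$$E:\pi_i\mathcal L(S^{q-1})\cong\pi_{i+1}\big(\mathcal L(D^q)/\mathcal L(S^{q-1})\big)\to\pi_{i+1}\mathcal L(S^q).$$
It is induced by maps defined over $\mathbb Z$, so it commutes with $\beta$ up to sign.

If $r\ge1$ and $x_r$ is even, Lemma 1(b) provides a class $x_r^p\in\pi_{pr}\mathcal L^p(S^r)$. For $z$ of degree $q\ge r$ and parity $r\bmod 2$, define
$$z\mu_r=\hat z_*E^{q-r}(x_r^p),\qquad z\lambda_r=\hat z_*E^{q-r}\beta(x_r^p).$$
Words act from left to right. Thus $zw$ is defined for all $w\in V_h$ when $z$ has degree at least $h$ and parity $h\bmod2$. The operations commute with Lie maps. For even $y\in B_p$ of degree $q$ we have $y\mu_q=y^p$, since both sides have the same image in $H/p$.

Given an extension $\mathfrak h'\to\mathfrak e\to\mathfrak h$, lift $z$ to a map of pairs $(\mathcal L(D^q),\mathcal L(S^{q-1}))\to(\mathfrak e,\mathfrak h')$. Naturality of the connecting map gives $\partial\hat z_*E=(\widehat{\partial z})_*$. Applying this one letter at a time gives
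$$\partial(zw)=(\partial z)w\quad\text{whenever the right side is defined.}\tag{4}$$
For the extension with $\mathfrak e=\mathcal L(D^q)$ and $\mathfrak h=\mathcal L(S^q)$, the connecting map is injective. Taking $z=x_q$, we obtain
$$E(x_{q-1}w)=x_qw.\tag{5}$$

**Lemma 2.** *For homogeneous $z\in\pi_q(\mathfrak g/p)$, we have $\beta(z\mu_r)=\pm z\lambda_r$ whenever these classes are defined.*

*Proof.* Let $K$ be the Dold–Kan transform of $\mathbb Zx\to\mathbb Zu$, where $\partial x=pu$ and $\deg x=q$. An integral lift of $z$ gives a map $K\to\mathfrak g$. Its reduction $S^q\oplus S^{q-1}\to\mathfrak g/p$ sends $x$ to $z$ and $u$ to $\beta z$.

In each simplicial degree, grade $\mathcal L^p(K)$ by the number of letters coming from $u$. The differential has the form $\partial^{(0)}+p\partial^{(1)}+p^2\partial^{(2)}+\cdots$, where $\partial^{(i)}$ raises this number by $i$. Lifting $x\mu_r$ to the part with no $u$ shows that
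$$\beta(x\mu_r)=\pm x\lambda_r+\gamma,$$
where $\gamma$ lies in the part with one $u$. By elimination, that part is $(S^q)^{\otimes(p-1)}\otimes S^{q-1}$. So $\gamma$ is a multiple of $[x,[\dots,[x,u]]]$.

It remains to see that $[\beta z,z]=0$. The bracket factors through the adjoint action of $U(\mathfrak g/p)$, so it depends only on the image of $\beta z$ in $H/p$. This image is zero because $H$ is torsion-free. ∎

## 5. A basis mod $p$

For a $q$-cycle $z$ of $\mathfrak h$ as in §4, define a simplicial vector space
$$M(z)=\begin{cases}\mathcal L(S^q),&z\text{ even},\\ \mathcal L(D^q)/\mathcal L(S^{q-1}),&z\text{ odd},\ q\ge1,\\ S^0,&z\text{ odd},\ q=0.\end{cases}$$
It maps to $\mathcal L(S^q)$, and then by $\hat z$ to $\mathfrak h$.

**Lemma 3.** *If the cycles $z_i$ map to a PBW family in $\pi_*U\mathfrak h$, then $\phi:\bigoplus_iM(z_i)\to\mathfrak h$ is a weak equivalence.*

*Proof.* In the three cases, let $J(z)$ be respectively
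$$T(S^q),\qquad T(D^q)/\big(T(D^q)\cdot S^{q-1}\big),\qquad \mathbb F_p\oplus S^0.$$
By PBW, $J(z)$ is filtered with associated graded $\mathrm{Sym}(M(z))$, and $J(z)\to T(S^q)\to U\mathfrak h$ is a filtered map.

The homotopy of $J(z)$ has basis $1,x,x^2,\dots$ if $z$ is even, and $1,x$ if $z$ is odd. In the middle case this holds because the $j$-th tensor component is $(D^q)^{\otimes(j-1)}\otimes S^q$, which is contractible for $j\ge2$. The hypothesis therefore says that ordered multiplication
$$\bigotimes_iJ(z_i)\to U\mathfrak h$$
is a weak equivalence. Its associated graded map is $\mathrm{Sym}(\phi)$.

Suppose inductively that $\phi$ is a weak equivalence in lengths below $m$. Over a field, it is then a homotopy equivalence in those lengths. For $j\ge2$, the length $m$ part of $\mathrm{Sym}^j(\phi)$ involves only those lengths, so it is a weak equivalence. The filtration is finite in length $m$. By the five lemma, the remaining piece $\mathrm{Sym}^1(\phi)=\phi$ is a weak equivalence in length $m$. ∎

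For $y\in B_p$ of length $d$, write $\overline V(y)=\overline V(nd,ed)$.

**Proposition 4.** *The classes $yw$, for $y\in B_p$ and $w\in\overline V(y)$, form a basis of $\pi_*(\mathfrak g/p)$.*

*Proof.* First consider what the assertion says for a single even generator $x$ of degree $h\ge1$. Then $B_p$ consists of the classes $x^{p^t}=x\mu_h\mu_{ph}\cdots\mu_{p^{t-1}h}$. By (1), the assertion becomes:

$(*)$ *The classes $xw$, $w\in V_h$, form a basis of $\pi_*\mathcal L(S^h)$.*

This statement holds trivially for $h=0$, where $\mathcal L(S^0)=S^0$.

We prove the proposition in length $m$, for all $A$ and $e$, by induction on $m$ and then on $n$. By Lemma 3, $\mathfrak k/p\simeq\bigoplus_z M(z)$, where $z$ runs over the family (3). Apart from the trivial case $M(z)=S^0$, the homotopy of $M(z)$ is that of a free Lie algebra on one even generator, possibly shifted by one.

The induction hypothesis $(*)$ applies to the length $m$ part of each $M(z)$. Indeed, if $z$ has length greater than 1, that part involves fewer than $m$ copies of the generator. If $z$ has length 1, its degree is $n-1$.

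By $(*)$ and (5), the length $m$ part of $\pi_*(\mathfrak k/p)$ therefore has a basis consisting of the classes $zw$ of that length. Here $w\in V_{\deg z}$ for even $z$, and $w\in V_{\deg z-1}$ for odd $z$.

Put $q=\deg y$. For even $y$, Lemma 2 gives $\beta(y^p)=\pm y\lambda_q$. Up to signs, the basis is thus
$$(\partial y)V_{q-1}\quad(y\text{ odd}),\qquad(\partial y)V_{q-2}\ \text{ and }\ \partial(y\lambda_q)V_{pq-2}\quad(y\text{ even}).$$
By (4), these are the images of the classes $y\overline V(y)$ under the isomorphism $\partial$. ∎

## 6. Free abelian groups

Let $\delta:\pi_{i+1}(\mathfrak g/p)\to\pi_i\mathfrak g$ be the integral Bockstein. For a word $w$ ending in $\lambda_r$, let $w^+$ be the word with that last letter replaced by $\mu_r$.

**Proposition 5.** *There is a natural isomorphism of graded abelian groups*
$$\Phi:\ \mathcal L^m_{e+n}(A)[nm]\ \oplus\bigoplus_{\substack{m=dp^k\\k\ge1}}\ \bigoplus_{w\in W_{p,k}(nd,ed)}R^d_{e+n,p}(A)[nd+|w|]\longrightarrow\pi_*\mathfrak g^m.$$
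*It is given by Lemma 1(b) on the first summand and by $y\mapsto\delta(yw^+)$ on the others.*

*Proof.* The map is natural and both sides commute with filtered colimits, so we may assume that $A$ has finite rank.

For each $p$, the basis of Proposition 4 consists of the elements of $B$ and of the pairs $\{yw^+,yw\}$, where $y\in B_p$ and $w\in\overline V(y)$ ends in a $\lambda$. Indeed, $w^+\in\overline V(y)$ unless $w=\lambda_{\deg y}$. In that case $yw^+=y^p$, and these elements make up $B_p\setminus B$. By Lemma 2, $\beta(yw^+)=\pm yw$.

Form the direct sum of the following complexes:

* one copy of $\mathbb Z[nm]$ for each $b\in B$ of length $m$;
* one copy of $\mathbb Z\xrightarrow{p}\mathbb Z$ for each prime $p$ and each of its pairs of length $m$.

Map this sum to $N\mathfrak g^m$, using the cycles $b$ and integral chains lifting the classes $yw^+$. By the previous paragraph, the map is a quasi-isomorphism modulo every prime. Both complexes are finitely generated and free, so it is a quasi-isomorphism.

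Thus $\pi_*\mathfrak g^m$ is the direct sum of the groups $\mathbb Z\cdot b$ and $\mathbb Z/p\cdot\delta(yw^+)$. It only remains to show that $y\mapsto\delta(yw^+)$ is additive. The $p$-torsion just found injects into $\pi_*(\mathfrak g/p)$, so by Lemma 2 it suffices to show that $y\mapsto yw$ is additive.

Every letter $\nu\ne\mu_q$ acts additively on classes of degree $q$. To see this, consider the universal example $\mathcal L^p(S^q\oplus S^q)$, with generators $x,x'$. The class $(x+x')\nu$ has degree less than $pq$. In those degrees, Proposition 4 shows that the homotopy is the direct sum of that of the two copies of $\mathcal L^p(S^q)$. Projecting to each copy gives $(x+x')\nu=x\nu+x'\nu$.

Finally, in forming $yw$ we never apply $\mu_q$ to a class of degree $q$. For the first letter this is the definition of $\overline V(y)$. If it holds for a letter of index $r$, the resulting class has degree greater than $pr$ for a $\mu$, and greater than $pr-2$ for a $\lambda$. In both cases the degree exceeds the next index. ∎

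## 7. Arbitrary complexes

**Lemma 6.** *Let $G$ be a functor from free abelian groups to chain complexes in degrees $\ge-1$, with $G(0)=0$. Suppose that each projection from cycles to homology, $Z_qG\to H_qG$, has a natural section $s_q$ as a map of sets. Then there are isomorphisms*
$$H_i\operatorname{Tot}G(A_\bullet)\cong\bigoplus_q\pi_{i-q}\big(H_qG(A_\bullet)\big),$$
*natural in the degreewise free simplicial abelian group $A_\bullet$.*

*Proof.* Write $h_i(F)=H_i\operatorname{Tot}F(A_\bullet)$. Let $G_{\ge q}$ be the subcomplex $\cdots\to G_{q+1}\to Z_qG$. The kernel of $G_{\ge q}\to H_qG[q]$ contains $G_{\ge q+1}$ with acyclic quotient. This gives a natural long exact sequence
$$\cdots\to h_i(G_{\ge q+1})\to h_i(G_{\ge q})\xrightarrow{\ \rho\ }\pi_{i-q}H_qG(A_\bullet)\to\cdots.$$
For $i\le q$, the map $\rho$ is an isomorphism, since $h_j(G_{\ge q+1})=0$ for $j\le q$.

Naturality for $0\to A$ gives $s_q(0)=0$. Hence $s_q:H_qG(A_\bullet)\to Z_qG(A_\bullet)$ is a pointed map of simplicial sets. Such a map induces *homomorphisms* on $\pi_j$ for $j\ge1$. So for $i>q$ the composite
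$$\pi_{i-q}H_qG(A_\bullet)\xrightarrow{\ s_q\ }\pi_{i-q}Z_qG(A_\bullet)=h_i(Z_qG[q])\to h_i(G_{\ge q})$$
is a natural additive section of $\rho$.

The long exact sequences therefore break into naturally split short exact sequences. Iterating from $q=-1$ to $q=i$ proves the lemma. ∎

**Proof of the Theorem.** Put
$$G(A)=N\mathfrak g^m\otimes(\mathbb Q\to\mathbb Q/\mathbb Z),$$
with $\mathbb Q$ in degree 0. The inclusion $N\mathfrak g^m\subset G(A)$ is a natural quasi-isomorphism. The subgroup $\frac1p\mathbb Z/\mathbb Z$ gives an inclusion $N(\mathfrak g^m/p)[-1]\subset G(A)$, which induces $\pm\delta$ on homology.

For each summand $(p,d,w)$, fix once and for all a cycle $\theta_w$ of $N\mathcal L(S^{nd})$ representing $xw^+$. By Lemma 1(b), elements $b\in\mathcal L^m_{e+n}(A)$ and $y_w\in R^d_{e+n,p}(A)$ are actual cycles, with no choice involved. Hence
$$\big(b,(y_w)\big)\longmapsto b+\sum_{p,d,w}\pm\,\hat y_w(\theta_w)\otimes\tfrac1p$$
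is a natural map of sets into the cycles of $G(A)$. With suitable fixed signs, it lifts the isomorphism $\Phi$ of Proposition 5. So Lemma 6 applies to $G$.

Let $A_\bullet$ represent $C$. Then $A_\bullet\otimes S^n_{\mathbb Z}$ represents $C[n]$. By Eilenberg–Zilber, the left side of Lemma 6 is $\pi_iL\mathcal L^m_e(C[n])$. By Proposition 5, the right side is $\pi_i\mathcal E^m_e(C,n)$.

Every morphism of $\mathsf{DAb}$ is represented by a simplicial map between degreewise free models, so the isomorphism is natural in $C$. The last assertion of the theorem holds because every complex of abelian groups is quasi-isomorphic to its homology. ∎

## 8. Comparison with Mikhailov's notation

This section checks that the theorem is the statement of [M]. It is not used in the proof.

**The functors.** His $\mathcal L$ and $\mathcal L_s$ are our $\mathcal L_0$ and $\mathcal L_1$. Take $e=0$ in §3. He defines $\mathcal N_s^{d;p}(A)$ (for $n=1$) and $\mathcal N^{d;p}(A)$ (for $n=2$) as the cycles of degree $nd-1$ in $\mathcal L^d(NP)/p$.

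That degree is the part with exactly one letter $\partial a$. By (2), elimination and PBW, the map $\langle x\rangle\mapsto\tau(x)$ embeds $\Omega(H/p)$ in $T(NP)/p$, and this part is $\tau(H^d/p)$. Moreover, $\partial\langle x\rangle=0$ exactly when $x$ is primitive. Hence, on free abelian groups,
$$\mathcal N^{d;p}=R^d_{0,p},\qquad\mathcal N_s^{d;p}=R^d_{1,p}.$$

**The words for $e=0$.** All our indices are then even. For odd $p$, his $\lambda_j,\mu_j$ are our $\lambda_{2j},\mu_{2j}$. For $p=2$, his entry $i$ is our letter of degree $i$. His allowability conditions become those defining $V_h$. His $d(w)$ is $|w|$, and his $\overline{\mathcal W}^{(p)}_{q,k}$ is $W_{p,k}(q,0)$. Thus $\mathcal E^m_0$ is exactly his $\mathcal E^m$.

**The words for $e=1$.** Let $m=dp^k$, and replace each index $r_t$ by $r_t+dp^{t-1}$. This preserves the conditions relating consecutive indices and raises the degree by $m-d$. Under those conditions, all the $r_t$ are positive as soon as $r_k$ is. We obtain a bijection $w\mapsto w'$ from $W_{p,k}(nd,d)$ onto the words of $W_{p,k}((n+1)d,0)$ whose last index exceeds $m/p$. It satisfies
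$$nd+|w|=(n+1)d+|w'|-m.$$
This is his formula for $\widetilde{\mathcal E}^m(C,n)$, with the following bound on the last entry in his indexing:
$$\text{last entry}>\frac m{2p}\quad(p\text{ odd}),\qquad\text{last entry}\ge\frac m2\quad(p=2).$$

The bound printed in [M, §9.2] depends only on the $p$-part of $m$. It agrees with ours when $m>2$ is a prime power, but it cannot be right in general. For example, it puts a summand $L\mathcal N^{4;3}(C)[-1]$ in $\widetilde{\mathcal E}^{12}(C,1)$, and for $C=\mathbb Z^2$ this summand has nonzero homology in degree $-1$. With the corrected bound, $\widetilde{\mathcal E}^m=\mathcal E^m_1$.
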